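\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pfend}{\hfill$\blacksquare$}

\begin{document}

\title{\bf A majorant proof of the Moser--Huang--Yin theorem on the symmetric quadric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M\subset\CC^{n+1}$ ($n\ge1$) be a real analytic graph $w=|z|^2+O(|z|^3)$. Moser ($n=1$) and Huang--Yin ($n\ge2$) showed by rapid iteration that if $M$ is formally equivalent at $0$ to the quadric $w=|z|^2$, then it is holomorphically equivalent to it. We give a short elementary proof, the same for all $n$. We solve for the map going from the quadric to $M$. The Schwarz lemma then gives a linear estimate that is uniform in the degree, and convergence follows from one scalar majorant equation.
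\end{abstract}

\section{Introduction}

Let $M$ be a real analytic submanifold of $\CC^{n+1}$. A CR singularity of $M$ is a point near which the complex tangent spaces of $M$ do not have constant dimension. The study of such points goes back to Bishop [Bis], and their normal form theory to Moser--Webster [MW]. At a CR singularity, formal equivalence is in general weaker than holomorphic equivalence. Gong [Gon] showed that this is so even when one of the two manifolds is a quadric. For surfaces with vanishing Bishop invariant, on the other hand, the two notions agree, by the work of Moser [Mos] and Huang--Yin [HY1]. (See Gong--Stolovitch [GS] for a recent survey.)

This paper concerns the graphs
\begin{equation}\label{M}
M:\quad w=|z|^2+E(z,\bar z),\qquad (z,w)\in\CC^n\times\CC,
\end{equation}
where $E$ is a convergent power series with complex coefficients that vanishes to order at least three. Their model is the quadric $M_\infty: w=|z|^2$. We give a new proof of the following result, which is due to Moser [Mos] for $n=1$ and to Huang--Yin [HY2] for $n\ge2$.

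\bigskip
{\bf Theorem 1:} {\it Let $n\ge1$ and let $M$ be as in (\ref{M}). The germs $(M,0)$ and $(M_\infty,0)$ are holomorphically equivalent if and only if they are formally equivalent.}
\bigskip

The proofs in [Mos] and [HY2] construct a map from $M$ to $M_\infty$. They first derive a pseudo-normal form and then run a rapid iteration on shrinking domains. Burcea [Bur] follows the same plan for matrix models, using Fischer decompositions, and Coffman [Cof] uses rapid iteration at another type of CR singularity. For a map from $M$ to $M_\infty$, the unknown functions are evaluated at $(z,|z|^2+E)$. The error terms therefore involve their derivatives, and the iteration serves to overcome this loss.

We work with the map from $M_\infty$ to $M$. The unknowns are then evaluated only at $(z,|z|^2)$, and no derivative of them occurs (\S2). After a normalization (\S3), it is enough to bound the inverse of the linearized operator uniformly in the degree. This is Proposition 4.1. It is proved by the Schwarz lemma on a compact piece of the complexified unit sphere, without solving the linearized equation. We need no normal form for $M$, no description of the automorphism group of $M_\infty$, and no rapid iteration. The pseudo-normal form and the flattening criterion of [HY2] are separate results, which we neither use nor reprove.

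Several of our ingredients are classical. Solving for the map that starts from the model, and estimating it by majorants, is the usual approach to linearization in dynamics (see Siegel [Sie]). Majorants are also used in [MW] for elliptic points with non-zero Bishop invariant. The weights and the linearized operator follow Chern--Moser [CM]. The idea of normalizing the formal map by automorphisms of $M_\infty$ is taken from [Mos] and [HY2]; our Lemma 3.2 is a variant of Lemma 3.3 in the arXiv version of [HY2]. Other convergence proofs based on bounds for the inverse of a linearized operator are given by Stolovitch [Sto] and Lamel--Stolovitch [LS]. To our knowledge, the uniform estimate and the resulting proof of Theorem 1 are new.

\section{The formal mapping equation}

For $z,\xi\in\CC^n$, put $z\cdot\xi=\sum z_j\xi_j$ and $|z|^2=z\cdot\bar z$. We treat $\xi$ as an independent variable standing for $\bar z$, and we abbreviate $u=z\cdot\xi$. For a power series $\varphi$, the series with conjugate coefficients is denoted by $\bar\varphi$. A polynomial map $h=(f,g):\CC^n\times\CC\to\CC^n\times\CC$ is said to have {\it weight} $m$ if
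$$
f(tz,t^2w)=t^{m+1}f(z,w),\qquad g(tz,t^2w)=t^{m+2}g(z,w).
$$

A formal equivalence from $M_\infty$ to $M$ is an invertible formal map $H=(F,G)$ in $(z,w)$, with $H(0)=0$, such that
\begin{equation}\label{map}
G(z,u)=F(z,u)\cdot\bar F(\xi,u)+E\big(F(z,u),\bar F(\xi,u)\big).
\end{equation}
Formal equivalences can be inverted and composed. Hence such an $H$ exists exactly when $M$ can be formally transformed to $M_\infty$.

\medskip
{\bf Lemma 2.1:} {\it After composing $H$ on the right with a linear automorphism of $M_\infty$, we have}
\begin{equation}\label{form}
H=\id+h,\qquad h=(f,g)=\sum_{m\ge1}h_m,\qquad h_m=(f_m,g_m)\ \mbox{\it of weight } m.
\end{equation}

{\it Proof of Lemma 2.1:} The linear terms of (\ref{map}) give $G_z(0)=0$. Hence $B=F_z(0)$ is invertible and $c=G_w(0)\ne0$. The quadratic terms give $q(z)+cu=Bz\cdot\bar B\xi$, where $q$ is the quadratic part of $G(z,0)$. Thus $q=0$ and $|Bz|^2=c|z|^2$. So $\Lambda(z,w)=(Bz,cw)$ preserves $M_\infty$, and $H\circ\Lambda^{-1}$ has the form (\ref{form}). \pfend

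\medskip
Define the real linear operator
$$
Lh(z,\xi)=g(z,u)-\xi\cdot f(z,u)-z\cdot\bar f(\xi,u).
$$
It sends maps of weight $m$ to homogeneous polynomials of degree $m+2$. For $H$ as in (\ref{form}), equation (\ref{map}) becomes
\begin{equation}\label{main}
Lh=f(z,u)\cdot\bar f(\xi,u)+E\big(z+f(z,u),\,\xi+\bar f(\xi,u)\big).
\end{equation}

\section{Normalization by flows preserving the quadric}

We call a map $h=(f,g)$ of weight $m$ {\it normalized} if
\begin{equation}\label{norm}
f(0,1)=0,\qquad f_z(0,1)\ \mbox{is a Hermitian matrix},\qquad \mathrm{Re}\,g(0,1)=0.
\end{equation}

{\bf Lemma 3.1:} {\it For each $h$ of weight $m\ge1$, there is a map $X$ of weight $m$ such that $LX=0$ and $h-X$ is normalized.}

\medskip
{\it Proof of Lemma 3.1:} If $m=2k-1$, the last two conditions in (\ref{norm}) hold for every map of weight $m$, by parity. Put $a=f(0,1)$ and
$$
X=\big(w^ka-w^{k-1}(\bar a\cdot z)z,\ 0\big).
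$$
Then $h-X$ satisfies the first condition as well, and
$$
LX=-u^k(a\cdot\xi-\bar a\cdot z)-u^k(\bar a\cdot z-a\cdot\xi)=0.
$$

If $m=2k$, the first condition holds by parity. Put $A=f_z(0,1)$, $c=\mathrm{Re}\,g(0,1)$, $B=\frac12(cI+A-A^*)$ and
$$
X=\big(w^kBz,\ cw^{k+1}\big).
$$
Since $A-B$ is Hermitian, $h-X$ is normalized. Since $B+B^*=cI$, we have $LX=u^k\big(cu-\xi\cdot(B+B^*)z\big)=0$. \pfend

\medskip
{\bf Lemma 3.2:} {\it If there is a formal equivalence from $M_\infty$ to $M$, then there is one of the form (\ref{form}) in which every $h_m$ is normalized.}

\medskip
{\it Proof of Lemma 3.2:} Take $H$ as in Lemma 2.1, and suppose that $h_j$ is already normalized for $j<m$. Let $X$ be given by Lemma 3.1 for $h_m$, and consider the differential equation $(\dot z,\dot w)=-X(z,w)$ in real time. At a point of $M_\infty$, the derivative of $w-|z|^2$ along this vector field is $-LX(z,\bar z)=0$. So the flow preserves $M_\infty$. As $X$ is holomorphic and $X(0)=0$, the time-one map $T$ is a holomorphic automorphism of the germ $(M_\infty,0)$.

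Acting as a derivation, $X$ raises weights by $m$. Hence the Taylor series of $T$, which is the Lie series $\exp(-X)$ applied to $\id$, equals $\id-X$ up to terms of weight greater than $m$. Replacing $H$ by $H\circ T$ therefore leaves $h_1,\dots,h_{m-1}$ unchanged and replaces $h_m$ by $h_m-X$.

Do this for $m=1,2,\dots$. Each coefficient of $H$ changes only finitely often, so the process has a formal limit. The limit satisfies (\ref{map}), because each coefficient of that identity involves only finitely many coefficients of $H$. \pfend

\section{Proof of Theorem 1}

For a scalar or vector valued polynomial $P(z)$, let $\|P\|=\max_{|z|\le2}|P(z)|$. This maximum is attained on $|z|=2$. The Schwarz lemma, applied on complex lines through $0$, gives
\begin{equation}\label{schwarz}
|\bar P(\xi)|=|P(\bar\xi)|\le(|\xi|/2)^k\,\|P\|\qquad\mbox{if } P=O(|z|^k)\mbox{ and }|\xi|\le2.
\end{equation}
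For $h=(f,g)$ of weight $m$, set $\|h\|=\|f(\cdot,1)\|+\|g(\cdot,1)\|$. We measure $Lh$ on the compact set
$$
K=\{(z,\xi)\in\CC^n\times\CC^n:\ z\cdot\xi=1,\ |z|\le2,\ |\xi|\le2\}.
$$
This set contains points with $|z|=2$ and $|\xi|<1$. At such points, (\ref{schwarz}) will allow us to absorb the conjugate terms.

\medskip
{\bf Proposition 4.1:} {\it Every normalized map $h$ of weight $m\ge1$ satisfies
$$
\|h\|\le40\max_K|Lh|.
$$}

{\it Proof of Proposition 4.1:} Let $\eps=\max_K|Lh|$. By (\ref{norm}), we can write
$$
f(z,1)=Az+P(z),\qquad g(z,1)=ib+Q(z),
$$
with $A$ Hermitian, $b$ real, $P=O(|z|^2)$ and $Q(0)=0$. On $K$ we then have
$$
Lh=(ib-2\,\xi\cdot Az)+S,\qquad S(z,\xi)=Q(z)-\xi\cdot P(z)-z\cdot\bar P(\xi).
$$

(I) {\it Estimate of $A$ and $b$.} The rotations $(z,\xi)\mapsto(e^{i\theta}z,e^{-i\theta}\xi)$ preserve $K$. They leave $ib-2\,\xi\cdot Az$ invariant, while $S$ has mean zero over $\theta$. Averaging gives
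$$
|ib-2\,\xi\cdot Az|\le\eps,\quad\mbox{and hence}\quad |S|\le2\eps\quad\mbox{on }K.
$$
Take $\xi=\bar z$ with $|z|=1$. Since $\bar z\cdot Az$ is real, we get $|b|\le\eps$ and $|\bar z\cdot Az|\le\eps/2$. So the Hermitian matrix $A$ has operator norm at most $\eps/2$.

\smallskip
(II) {\it Estimate of $Q$.} If $(z,\xi)\in K$, then $(\bar\xi,\bar z)\in K$, and so
$$
|Q(z)-\bar Q(\xi)|=\big|S(z,\xi)-\overline{S(\bar\xi,\bar z)}\big|\le4\eps.
$$
Choose $z$ with $|z|=2$ and $|Q(z)|=\|Q\|$, and take $\xi=\bar z/4$. By (\ref{schwarz}), $\|Q\|\le4\eps+\frac14\|Q\|$. Thus $\|Q\|\le6\eps$.

\smallskip
(III) {\it Estimate of $P$.} Choose $z=2e$ with $|e|=1$ and $|P(z)|=\|P\|$. Write $P(z)=\alpha e+v$ with $\alpha\in\CC$ and $\bar e\cdot v=0$. If $v=0$ (as is always the case when $n=1$), put $\eta=0$. Otherwise let $\eta$ be a unimodular multiple of $\bar v/|v|$ such that $|\alpha+\eta\cdot v|=|\alpha|+|v|$. In both cases $e\cdot\eta=0$, and $\xi=(\bar e+\eta)/2$ satisfies
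$$
z\cdot\xi=1,\qquad|\xi|^2\le\tfrac12,\qquad|\xi\cdot P(z)|=\tfrac12(|\alpha|+|v|)\ge\tfrac12\|P\|.
$$
By (\ref{schwarz}) with $k=2$, we have $|z\cdot\bar P(\xi)|\le2\cdot\frac18\|P\|$. Therefore
$$
\tfrac12\|P\|\le|S(z,\xi)|+|Q(z)|+|z\cdot\bar P(\xi)|\le8\eps+\tfrac14\|P\|,
$$
and $\|P\|\le32\eps$.

Adding the contributions of $Az$, $P$, $b$ and $Q$, we get $\|h\|\le(1+32+1+6)\eps$. \pfend

\bigskip
{\it Proof of Theorem 1:} A holomorphic equivalence is in particular a formal one. Conversely, suppose that the two germs are formally equivalent, and let $H=\id+\sum h_m$ be given by Lemma 3.2. We show that $H$ converges.

For power series in $t$, write $\sum p_mt^m\prec\sum q_mt^m$ if $|p_m|\le q_m$ for all $m$. Put
$$
a_m=\|h_m\|,\qquad a(t)=\sum_{m\ge1}a_mt^m.
$$
Let $c_k$ be the sum of the absolute values of the coefficients of degree $k$ in $E$. Since $E$ converges, so does $\sum_{k\ge3}c_ks^k$ for small $s$.

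Fix $(z,\xi)\in K$, and set $\phi(t)=\sum f_m(z,1)t^m$ and $\psi(t)=\sum\bar f_m(\xi,1)t^m$. Substituting $(tz,t\xi)$ in (\ref{main}) and dividing by $t^2$, we obtain
$$
\sum_{m\ge1}Lh_m(z,\xi)\,t^m=\phi\cdot\psi+t^{-2}E\big(t(z+\phi),\,t(\xi+\psi)\big).
$$
Here $\phi\cdot\psi\prec a^2$, and each component of $z+\phi$ and of $\xi+\psi$ is $\prec2+a$. These bounds do not depend on the point of $K$. Applying Proposition 4.1 to each $h_m$ thus gives
\begin{equation}\label{maj}
a(t)\prec\Psi(t,a(t)),\qquad\Psi(t,y)=40\Big(y^2+\sum_{k\ge3}c_k\,t^{k-2}(2+y)^k\Big).
\end{equation}

The function $\Psi$ is holomorphic near $(0,0)$, has non-negative coefficients, and satisfies $\Psi(0,y)=40y^2$. By the implicit function theorem, the equation $y=\Psi(t,y)$ has a convergent solution $y(t)=\sum_{m\ge1}y_mt^m$. The coefficient of $t^m$ in $\Psi(t,y(t))$ is a polynomial $\Pi_m(y_1,\dots,y_{m-1})$, where $\Pi_m$ depends only on $\Psi$ and has non-negative coefficients. By (\ref{maj}) and induction on $m$,
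$$
a_m\le\Pi_m(a_1,\dots,a_{m-1})\le\Pi_m(y_1,\dots,y_{m-1})=y_m.
$$
Hence $a_m\le C^m$ for all $m$, with some $C\ge1$.

In a given component of $h$, a monomial $z^Jw^k$ can occur in only one $h_m$, and then $m\le|J|+2k$. Its coefficient is that of $z^J$ in the same component of $h_m(z,1)$. By the Cauchy estimate on the polydisc of radius $n^{-1/2}$, this coefficient has modulus at most $n^{|J|/2}C^{|J|+2k}$. So $H$ converges and is a biholomorphism near $0$. By (\ref{map}) with $\xi=\bar z$, it maps $(M_\infty,0)$ into $(M,0)$. It is onto, since both manifolds have real dimension $2n$. \pfend

\bigskip
{\bf Remark 4.2:} The proof shows that {\it every} formal equivalence of the form (\ref{form}) with all $h_m$ normalized is convergent. Some normalization is necessary, because $M_\infty$ has divergent formal automorphisms (see [Mos], [HY2]). An example is $(z,w)\mapsto(\beta(w)z,\ \beta(w)\bar\beta(w)w)$, where $\beta$ is any divergent series with $\beta(0)=1$.

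\end{document}
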